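\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\unr}{\mathrm{nr}}
\newcommand{\gp}{\mathrm{gp}}
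\newcommand{\til}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\Ft}{\F_p(\!(t)\!)}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[$p$-adic weight-monodromy without motives]{The $p$-adic weight-monodromy conjecture for complete intersections in toric varieties, without motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binda, Kato and Vezzani proved the $p$-adic weight-monodromy conjecture for scheme-theoretic complete intersections in projective smooth toric varieties by means of rigid analytic motives. We give a short proof that uses only \'etale sheaves and also covers set-theoretic complete intersections. The point is that Hyodo--Kato cohomology is computed by a complex of sheaves whose stalks depend only on residue fields and are unchanged by tilting. This complex can replace the constant sheaf in Scholze's $\ell$-adic argument.
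\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C=\C_p$ and let $Y$ be a smooth proper variety over $C$. Its Hyodo--Kato cohomology groups $H^i_\HK(Y)$ are finite-dimensional $\Q_p^\unr$-vector spaces with a semilinear bijection $\varphi$ and a nilpotent endomorphism $N$ such that $N\varphi=p\varphi N$. If $Y$ has a semistable model over the integers of a finite extension of $\Q_p$, they come from the log crystalline cohomology of the special fiber \cite{HK94}. The general definition is due to Beilinson \cite{Bei13} for varieties over $\bar\Q_p$, and to Colmez--Nizio\l{} \cite{CN20} for smooth rigid analytic varieties.

Such a $(\varphi,N)$-module descends to $W(\F_{p^a})[1/p]$ for some $a$. It is called \emph{quasi-pure of weight $i$} if, for every $j$, the eigenvalues of $\varphi^a$ on the $j$-th graded piece of the monodromy filtration are $p^a$-Weil numbers of weight $i+j$.

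\begin{conj}[\cite{Jan89}]
If $Y$ is defined over $\bar\Q_p$, then $H^i_\HK(Y)$ is quasi-pure of weight $i$.
\end{conj}

Known cases include curves and surfaces \cite{Mok93} and varieties with a $p$-adic uniformization \cite{dS05,Ito05}. The analogue in equal characteristic is a theorem of Crew \cite{Cre98} and Lazda--P\'al \cite{LP16}. Scholze \cite{Sch12} proved the $\ell$-adic conjecture for set-theoretic complete intersections in toric varieties, and Binda--Kato--Vezzani \cite{BKV} proved the $p$-adic one for scheme-theoretic complete intersections. The purpose of this paper is to give a simpler proof of their theorem, in the generality of Scholze's.

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Let $Y$ be a smooth variety over $C$ which is a set-theoretic complete intersection in a projective smooth toric variety. Then $H^i_\HK(Y)$ is quasi-pure of weight $i$ for every $i$.
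\end{thm}

By base change, this includes complete intersections over finite extensions of $\Q_p$.

\subsection{Review of the earlier proofs}
Let $X_\Sigma$ be the toric variety and $X_\Sigma^\flat$ the one with the same fan over the tilt $C^\flat$. Scholze constructs a map $\pi\colon X^\flat_\Sigma\to X_\Sigma$ of analytic \'etale topoi. For any neighborhood $T$ of $Y$, he finds a projective variety of dimension $\dim Y$ inside $\pi^{-1}(T)$. If $Z$ is an alteration of it, he obtains maps of $\ell$-adic cohomology rings
\[
H^*(Y)\longleftarrow H^*(T)\longrightarrow H^*(Z).
\]
The first is bijective for a suitable $T$, by a theorem of Huber. Poincar\'e duality then shows that $H^*(Y)$ is a direct summand of $H^*(Z)$.

In \cite{BKV} both maps are constructed in the category of rigid analytic motives. The first is inverted by a motivic tubular neighborhood theorem, which rests on \cite{AGV22} and requires $Y$ to be a scheme-theoretic intersection. The second comes from the motivic tilting equivalence \cite{Vez19a}. To identify its target with log crystalline cohomology, the authors introduce log formal motives, prove a localization theorem for them, and pass through the Fargues--Fontaine curve. This last step is shortened in \cite{BGV} (see also \cite{BV25}) by describing rigid motives as algebraic motives with a monodromy operator.

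\subsection{A Hyodo--Kato complex that can be tilted}
Our starting point is that the log special fiber of a semistable affinoid $\Spa(B,B^+)$ can be written down without mentioning a model. It is given by the ring and the monoid
\[
B^+/B^{\circ\circ}\qquad\text{and}\qquad (B^+\cap B^\times)/(1+B^{\circ\circ}),
\]
where $B^{\circ\circ}$ is the set of topologically nilpotent elements. These formulas make sense for every affinoid, smooth or not, rigid or perfectoid. In Section \ref{sec:sheaf} we apply the log crystalline complex to them and sheafify. The hypercohomology $H^*(X)$ of the result is a graded algebra with operators $\varphi$ and $N$.

\begin{thm}[Propositions \ref{limits} and \ref{tilt}, Corollaries \ref{comp0} and \ref{compp}]\label{intro:H}\leavevmode
\begin{enumerate}
\item The functor $H^*$ sends limits along finite maps or open immersions to colimits.
\item If $X$ is perfectoid, then $H^*(X)\cong H^*(X^\flat)$.
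\item If $X$ is smooth over $C$, or proper with semistable reduction over $C^\flat$, then $H^*(X)$ is its Hyodo--Kato cohomology.
\end{enumerate}
\end{thm}

Parts (1) and (2) follow from a computation of stalks. Over $C$, part (3) is essentially the definition of Colmez--Nizio\l. Over $C^\flat$ it is a local statement, and in Section \ref{sec:comp} we deduce it from the case of $C$ by lifting a semistable chart and applying (1) and (2).

\subsection{Doing without tubular neighborhoods}
We never show that $H^*(T)\to H^*(Y)$ is bijective. By (1), $H^*(Y)$ is the colimit of the algebras $H^*(T)$. Since it is finite-dimensional, the map $H^*(T)\to H^*(Y)$ has, for small $T$, a section compatible with products, $\varphi$ and $N$. As we see in Section \ref{sec:proof}, a section is all that Scholze's argument needs. The equations of $Y$ play no role in this step, so the restriction discussed in \cite[\S1.4]{BKV} disappears.

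\subsection{Remarks on the ingredients}
We quote Scholze's results on perfectoid spaces and his approximation lemma, de Jong's alterations, the theorem in equal characteristic, and the basic properties of Hyodo--Kato cohomology recalled in Theorems \ref{CN} and \ref{eqchar}. The motivic proofs rely on the same results of Scholze, de Jong, Crew, Lazda--P\'al and Colmez--Nizio\l. We use no result of \cite{BKV,BGV,BV25} and nothing from motivic homotopy theory.

The overall strategy is Scholze's. The idea of comparing the two characteristics through a common (log) special fiber comes from \cite{Vez19b} and \cite{BKV}, and Corollary \ref{compp} is the counterpart of \cite[Theorem 1.3]{BKV}. Part (1) above is an elementary analogue of the spreading-out theorem \cite[Theorem 2.8.15]{AGV22}. Sheafifying log crystalline cohomology on the generic fiber goes back to \cite{Bei13,CN20}, and making a complex functorial by using all embeddings at once is a familiar device \cite{Bes00,BMS18}. A different extension of Hyodo--Kato theory to perfectoid spaces, through de Rham stacks of Fargues--Fontaine curves, is given in \cite{ABLRS}.

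\section{Log rings and the Hyodo--Kato complex}\label{sec:sheaf}
In this section we define the functor $H^*$ and prove its formal properties.

\begin{notation}
We write $F$ for either $C$ or $C^\flat$, $\mfm$ for the maximal ideal of $\mcO_F$, and $k=\bar\F_p$ for the common residue field. We fix a homomorphism $\Q\to C^{\flat\times}$, $a\mapsto t^a$, with $t^\sharp=p$. The symbol $\varpi^a$ means $t^a$ in $C^\flat$ and $(t^a)^\sharp$ in $C$. For a finite field $\kappa$, we write $W(\kappa)^0$ for $W(\kappa)$ with the log structure associated with $\N\to W(\kappa)$, $1\mapsto0$.

A \emph{space} is a quasi-compact and quasi-separated adic space over $F$ which is either of finite type (\emph{rigid}) or perfectoid. In the second case, ``affinoid'' means affinoid perfectoid. A proper variety and its analytification are denoted by the same letter.
\end{notation}

\subsection{The crystalline complex of a log ring}
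We first put the usual log crystalline complex in a strictly functorial form.

\begin{dfn}
A \emph{log ring} $\Lambda=(R,M)$ consists of a $k$-algebra $R$, an integral commutative monoid $M$, a homomorphism $\alpha\colon M\to(R,\cdot)$, and a homomorphism $\Q_{\ge0}\to M$, $a\mapsto\varpi^a$, such that $\alpha(\varpi^a)=0$ for $a>0$.

A \emph{frame} $\tau=(\kappa,e,I,J)$ of $\Lambda$ consists of a finite field $\kappa\subset k$, an integer $e\geq1$ and finite subsets $I\subset R$ and $J\subset M$. Frames form a directed set, ordered by inclusion and by divisibility of $e$.
\end{dfn}

\begin{cons}\label{Omega}
Given a frame $\tau$, let $R_\tau\subset R$ be the $\kappa$-algebra generated by $I$ and $\alpha(J)$, and let $M_\tau\subset M$ be the monoid generated by $J$ and $\varpi^{1/e}$. They define a fine log scheme $S_\tau$ over the log point of $\kappa$, whose generator is sent to $\varpi^{1/e}$. There is a tautological closed immersion
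\[
S_\tau\hookrightarrow\Spec W(\kappa)[x_s,y_m: s\in I,\ m\in J],
\]
where the target has the chart $\N\oplus\N^J$ and is log smooth over $W(\kappa)^0$. Let $D_\tau$ be the $p$-adically completed ring of its log PD envelope \cite[\S5]{Kat89}. Consider the differential graded algebras
\[
\til\Omega_\tau=D_\tau[1/p]\otimes\textstyle\bigwedge^\bullet(dx_s,\ \dlog y_m,\ \theta),\qquad \Omega_\tau=\til\Omega_\tau/(\theta),
\]
where $\theta=e\dlog\varpi^{1/e}$. Frobenius acts on them by $x_s\mapsto x_s^p$, $y_m\mapsto y_m^p$, $\theta\mapsto p\theta$ and the Frobenius of $W(\kappa)$.

These algebras are functorial for enlarging $\tau$ and for taking the image of $\tau$ under a map of log rings. Their colimits over $\tau$ are therefore functors $\til\Omega$ and $\Omega$ from log rings to commutative differential graded $\Q_p^\unr$-algebras with a semilinear endomorphism $\varphi$. They fit in an exact sequence
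\begin{equation}\label{ses}
0\to\Omega(\Lambda)[-1]\xrightarrow{\ \theta\wedge\ }\til\Omega(\Lambda)\to\Omega(\Lambda)\to0.
\end{equation}

Let $G$ be the kernel of $\Z^{(M)}\to M^\gp$. For $\sum n_m[m]\in G$ and $\tau$ large, $\prod y_m^{n_m}$ is an element of $D_\tau$ congruent to $1$ modulo the PD ideal, so it has a logarithm. Together with $[m]\mapsto\dlog y_m$, this gives natural maps of complexes
\begin{equation}\label{dlog}
M^\gp[-1]\xleftarrow{\ \sim\ }[G\to\Z^{(M)}]\to\Omega(\Lambda).
\end{equation}
\end{cons}

\begin{rmk}\label{classical}
By the log Poincar\'e lemma \cite[Theorem 6.4]{Kat89}, $\Omega_\tau$ computes $R\Gamma_\crys(S_\tau/W(\kappa)^0)_\Q$, naturally in the embedded log scheme $S_\tau$. The connecting map of \eqref{ses} is the monodromy operator of \cite[3.6]{HK94}, divided by $e$ so as to be compatible with ramified base change. The map \eqref{dlog} is the one that defines crystalline first Chern classes. Multiplying $N$ by a nonzero rational number does not change the monodromy filtration, and we ignore such factors when comparing with the literature.
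\end{rmk}

\begin{lemma}\label{finitary}
The functors $\Omega$ and $\til\Omega$ commute with filtered colimits.
\end{lemma}
\begin{proof}
The algebra $\til\Omega_\tau$ depends only on $\kappa$, $e$, the sets $I$ and $J$, and the relations among the given generators of $R_\tau$ and of $M_\tau$. These relations are finitely generated, by the theorems of Hilbert and R\'edei. Let $\Lambda=\varinjlim\Lambda_i$. Every frame of $\Lambda$ is the image of a frame of some $\Lambda_i$. By the above, the images of a frame of $\Lambda_i$ in $\Lambda_j$ and in $\Lambda$ have the same algebra for large $j$. The claim follows.
\end{proof}

\subsection{Sheafification}

\begin{dfn}
The \emph{log reduction} of an affinoid $U=\Spa(B,B^+)$ over $F$ is the log ring
\[
\Lambda(U)=\Lambda(B,B^+)=\bigl(B^+/B^{\circ\circ},\ (B^+\cap B^\times)/(1+B^{\circ\circ})\bigr).
\]
For a space $X$, let $\mcA_X$ be the complex of sheaves on $X_\et$ obtained by sheafifying, term by term, the presheaf $U\mapsto\Omega(\Lambda(U))$ on affinoids \'etale over $X$. We set
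\[
H^*(X)=H^*(X_\et,\mcA_X).
\]
\end{dfn}

This is a graded-commutative $\Q_p^\unr$-algebra with a semilinear ring endomorphism $\varphi$. The sheafification of \eqref{ses} gives a connecting map $N\colon H^i(X)\to H^i(X)$. It satisfies $N\varphi=p\varphi N$ because $\varphi(\theta)=p\theta$. It is a derivation because \eqref{ses} is a square-zero extension of differential graded algebras. The maps $B^\times\to M^\gp$ and \eqref{dlog} attach a class $c_1(L)\in H^2(X)$ to each line bundle $L$. A morphism $f\colon X'\to X$ induces $f^{-1}\mcA_X\to\mcA_{X'}$, and the resulting map $H^*(X)\to H^*(X')$ respects all these structures.

For $x\in X$, let $K_x$ be a completed algebraic closure of the completed residue field, with a valuation ring $K_x^+$ extending that of $x$. Isomorphisms of \'etale sheaves can be checked on the stalks at the geometric points $\Spa(K_x,K_x^+)\to X$ (\cite[\S2.5]{Hub96}, \cite[\S7]{Sch12}).

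\begin{lemma}\label{stalk}
The stalk of $\mcA_X$ at $x$ is $\Omega(\Lambda(K_x,K_x^+))$. In particular, if $f\colon X'\to X$ induces isomorphisms $K_{f(x)}\cong K_x$ for all $x\in X'$, then $f^{-1}\mcA_X\cong\mcA_{X'}$.
\end{lemma}
\begin{proof}
Let $\Spa(B,B^+)$ run over the affinoid \'etale neighborhoods of the geometric point. The evaluation map $\varinjlim B\to K_x$ has dense image, since the image contains a separable closure of the residue field. The conditions $b\neq0$, $|b|\le1$ and $|b|\le|\varpi^a|$ are open. Hence an element of $\varinjlim B$ lies in $\varinjlim B^\times$, $\varinjlim B^+$ or $\varinjlim B^{\circ\circ}$ if and only if its value lies in $K_x^\times$, $K_x^+$ or $K_x^{\circ\circ}$, respectively. So $\varinjlim\Lambda(B,B^+)\to\Lambda(K_x,K_x^+)$ is injective on rings and on monoids, and it is surjective by density. Now apply Lemma \ref{finitary}.
\end{proof}

\subsection{Compatibility with limits and with tilting}
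We write $X\sim\varprojlim X_i$ in the sense of \cite[Definition 2.4.2]{Hub96} if $X$ is rigid, and of \cite[Definition 7.14]{Sch12} if $X$ is perfectoid. In both cases $|X|=\varprojlim|X_i|$, and the residue fields of the images of a point $x\in X$ have dense union in the residue field of $x$.

\begin{prop}\label{limits}
Let $X$ be a space with $X\sim\varprojlim X_i$, where $(X_i)$ is a cofiltered system of rigid spaces whose transition maps are finite or are open immersions.
\begin{enumerate}
\item The map $\varinjlim H^*(X_i)\to H^*(X)$ is an isomorphism.
\item If $X$ is perfectoid and the transition maps are finite, radicial and surjective, then each $H^*(X_i)\to H^*(X)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
The transition maps induce finite extensions of completed residue fields. So Lemma \ref{stalk} applies to them and to the projections $X\to X_i$: the complexes $\mcA_{X_i}$ and $\mcA_X$ are all pulled back from a single $\mcA_{X_{i_0}}$. For the pullbacks of an abelian sheaf on $X_{i_0}$, statement (1) is \cite[Corollary 2.4.6]{Hub96} or \cite[Corollary 7.18]{Sch12}. It extends to complexes bounded below by the hypercohomology spectral sequence. In case (2), $X\to X_i$ induces an equivalence of \'etale topoi \cite[Corollary 7.19]{Sch12}.
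\end{proof}

\begin{prop}\label{tilt}
Let $X$ be a perfectoid space over $C$. The map $b\mapsto b^\sharp$ induces an isomorphism of algebras $H^*(X^\flat)\cong H^*(X)$ which commutes with $\varphi$ and $N$.
\end{prop}
\begin{proof}
Tilting identifies $X_\et$ with $X^\flat_\et$, matching affinoids and geometric points \cite[Theorem 7.12]{Sch12}. On an affinoid, $\sharp\colon B^\flat\to B$ is multiplicative and induces a ring isomorphism $B^{\flat+}/t\cong B^+/p$. It therefore sends $1+B^{\flat\circ\circ}$ into $1+B^{\circ\circ}$ and defines a natural map of log rings
\[
\sharp\colon\Lambda(B^\flat,B^{\flat+})\to\Lambda(B,B^+),
\]
which is bijective on rings. We get a map $\mcA_{X^\flat}\to\mcA_X$ compatible with products, $\varphi$ and \eqref{ses}.

By Lemma \ref{stalk}, it remains to check that $\sharp$ is bijective on monoids when $B=K_x$. It is injective because $\sharp$ preserves valuations and induces an isomorphism of residue fields. It is surjective because every element of $K_x$ has a compatible system of $p$-power roots.
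\end{proof}

\section{Comparison with log crystalline cohomology}\label{sec:comp}
We now identify $H^*(X)$ with Hyodo--Kato cohomology, first over $C$ and then over $C^\flat$.

\subsection{Small affinoids}
A formal scheme over a complete discrete valuation ring is called \emph{semistable} if, Zariski locally, it is \'etale over a formal scheme with equation $u_1\cdots u_r=\text{uniformizer}$. Following \cite{CN20}, a formal scheme over $\mcO_F$ is \emph{basic semistable} if it is the base change of a semistable one over the integers of a finite extension of $\Q_p$ or of $\Ft$.

\begin{dfn}\label{small}
A formal scheme $\Spf A$ over $\mcO_F$ is \emph{small} if, for some $e\ge1$ and $1\le r\le n$, it is \'etale over
\[
\Spf\mcO_F\langle u_1,\dots,u_n\rangle/(u_1\cdots u_r-\varpi^{1/e})
\]
in such a way that the subsets $V(u_1),\dots,V(u_r)$ of $\Spec A/\mfm A$ are irreducible and have a common point. Its generic fiber is then called a \emph{small affinoid}.
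\end{dfn}

An \'etale map is determined by its special fiber, which is defined over a finite field. So small formal schemes are basic semistable. Conversely, small opens form a basis of the Zariski topology of a basic semistable formal scheme. Indeed, near a closed point $z$, choose a chart in which $u_1,\dots,u_r$ vanish at $z$, rescale $u_1$ by a unit of $\mcO_F$, and remove the components of the $V(u_i)$ that miss $z$.

The log special fiber of a basic semistable $\mathfrak X$ descends to a semistable log scheme $S$ over the log point of a finite field $\kappa$. The \emph{Hyodo--Kato complex} of $\mathfrak X$ is the colimit of the rational log crystalline complexes of the base changes of $S$ to larger $\kappa$ and $e$. By crystalline base change, it is $R\Gamma_\crys(S/W(\kappa)^0)\otimes_{W(\kappa)}\Q_p^\unr$ when $\mathfrak X$ is quasi-compact.

\begin{lemma}\label{chart}
Let $\Spf A$ be small, with generic fiber $U$. Put $R=A/\mfm A$, and let $P$ be the monoid of monomials in $u_1,\dots,u_r$ and the $\varpi^a$, $a\in\Q_{\ge0}$. Then $\Lambda(U)=(R,R^\times\times P)$. Moreover, $\Omega(\Lambda(U))$ is the Hyodo--Kato complex of $\Spf A$, functorially in $U$.
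\end{lemma}
\begin{proof}
Put $B=A[1/\varpi]$. Since $R$ is reduced, $B^+=A$ and $B^{\circ\circ}=\mfm A$. In particular, a map of small affinoids extends uniquely to the models.

Let $f\in A\cap B^\times$. After multiplying $f$ by an element of $1+\mfm A$, we may assume that it is defined over a discretely valued subfield of $F$ over which $A$ and its chart are defined. The model over the integers of that field is log regular, hence normal, and its log structure is trivial exactly on the generic fiber. By \cite[Theorem 11.6]{Kat94}, near a common point of the $V(u_i)$ the function $f$ is a unit times a monomial $\mu$. Then $f/\mu$ is a unit on the generic fiber and at every generic point of the special fiber, so it is a unit by normality. The monomial is determined by the valuations of $f$ at these generic points. Thus $A\cap B^\times=A^\times\times P$, which gives the first claim.

Consider the frames $\tau$ for which $R_\tau$ is the ring of a base change of $S$, and $M_\tau$ is generated by $u_1,\dots,u_r$, a root of $\varpi$ and a subgroup of $R_\tau^\times$. By the first claim they are cofinal. For these frames $S_\tau$ is a base change of $S$ as a log scheme, so the second claim follows from Remark \ref{classical}.
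\end{proof}

\subsection{Mixed characteristic}
We recall the definition and the basic properties of Hyodo--Kato cohomology over $C$.

\begin{thm}\label{CN}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Proposition 2.8 and \S4.3]{CN20})} Basic semistable formal schemes over $\mcO_C$ form a base for the \'etale topology of smooth rigid spaces over $C$. By definition, $R\Gamma_\HK(X)$ is the hypercohomology on $X$ of the sheafification of their Hyodo--Kato complexes.
\item \textup{(Local-global compatibility, \cite[\S4.3]{CN20})} If $\mathfrak X$ is basic semistable with generic fiber $X$, the natural map from the Hyodo--Kato complex of $\mathfrak X$ to $R\Gamma_\HK(X)$ is a quasi-isomorphism.
\item \textup{(\cite[Theorem 1.3]{CN25}; see also \cite[\S5]{AGN25})} If $Y$ is smooth and proper, there is an isomorphism of algebras $H^*_\HK(Y)\otimes_{\Q_p^\unr}C\cong H^*_{\mathrm{dR}}(Y)$. In particular, if $Y$ is a connected variety of dimension $d$, then $H^*_\HK(Y)$ is finite-dimensional, $H^{2d}_\HK(Y)$ is a line, and the cup product pairings into this line are perfect.
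\end{enumerate}
\end{thm}

\begin{rmk}
For smooth proper $Y$, the usual definitions of $H^*_\HK(Y)$ agree. For the overconvergent version used in \cite{BKV}, see \cite[\S1.2 and \S4]{CN25}. For Beilinson's, take a truncated proper hypercover $Y_1\rightrightarrows Y_0\to Y$ by varieties with compatible semistable models. On $Y_0$ and $Y_1$ both theories are log crystalline cohomology. In both, $H^i(Y)$ is the equalizer of $H^i(Y_0)\rightrightarrows H^i(Y_1)$, because this holds for de Rham cohomology \cite[\S8.2]{Del74}.
\end{rmk}

\begin{cor}\label{comp0}
If $X$ is a smooth separated rigid space over $C$, then $H^*(X)\cong H^*_\HK(X)$, compatibly with products, $\varphi$ and $N$. If $V$ is a small affinoid over $C$, then $\Omega(\Lambda(V))\to R\Gamma(V_\et,\mcA_V)$ is a quasi-isomorphism.
\end{cor}
\begin{proof}
By Theorem \ref{CN}(1), small affinoids form a basis of $X_\et$. By Lemma \ref{chart}, the presheaves defining the two theories agree on this basis. The second assertion is then Theorem \ref{CN}(2).
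\end{proof}

\subsection{Equal characteristic}
Local-global compatibility passes from $C$ to $C^\flat$ by tilting.

\begin{prop}\label{localp}
If $U$ is a small affinoid over $C^\flat$, then $\Omega(\Lambda(U))\to R\Gamma(U_\et,\mcA_U)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Let $A$, $R$ and $P$ be as in Lemma \ref{chart}. For $m\geq0$ put
\[
Q_m^F=\mcO_F\langle u_1^{1/p^m},\dots,u_n^{1/p^m}\rangle\big/\bigl((u_1\cdots u_r)^{1/p^m}-\varpi^{1/ep^m}\bigr).
\]
Since $Q^C_0/p=Q_0^{C^\flat}/t$, the \'etale algebra $A/t$ lifts to a formal scheme $\Spf A'$ \'etale over $\Spf Q^C_0$. Let $A_m$ and $A'_m$ be the base changes of $A$ and $A'$ along $Q^F_0\to Q^F_m$, and let $U_m$ and $V_m$ be their generic fibers. We have $A_m/t=A'_m/p$, and the common special fiber is $\Spec R_m$ with $R_m=R^{1/p^m}$. So $U_m$ and $V_m$ are small, and Lemma \ref{chart} gives
\begin{equation}\label{same}
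\Lambda(U_m)=(R_m,\ R_m^\times\times P^{1/p^m})=\Lambda(V_m).
\end{equation}

Let $A_\infty$ and $A'_\infty$ be the completed colimits of the two towers. They are flat over $\mcO_F$, the first is perfect, and $A_\infty/t=A'_\infty/p$. By \cite[Theorem 5.2]{Sch12}, their generic fibers $U_\infty\sim\varprojlim U_m$ and $V_\infty\sim\varprojlim V_m$ are perfectoid and $V_\infty^\flat=U_\infty$. Moreover $(u_i^{1/p^m})^\sharp=u_i^{1/p^m}$, so \eqref{same} is compatible with $\sharp\colon\Lambda(U_\infty)\to\Lambda(V_\infty)$. We obtain a commutative diagram
\[
\begin{tikzcd}
\Omega(\Lambda(U))\arrow[r,"a"]\arrow[d]&\varinjlim\Omega(\Lambda(U_m))\arrow[r,equal]\arrow[d]&\varinjlim\Omega(\Lambda(V_m))\arrow[d,"d"]\\
R\Gamma(U_\et,\mcA)\arrow[r,"b"]&R\Gamma(U_{\infty,\et},\mcA)\arrow[r,"c"]&R\Gamma(V_{\infty,\et},\mcA).
\end{tikzcd}
\]
It suffices to show that the four labelled maps are quasi-isomorphisms. For $b$ this is Proposition \ref{limits}(2), and for $c$ it is Proposition \ref{tilt}. For $d$ it follows from Corollary \ref{comp0} and Proposition \ref{limits}(1).

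Finally, raising to the $p^m$-th power identifies the log special fiber of $U_m$, over its log point, with that of $U$. Under this identification $\Lambda(U)\to\Lambda(U_m)$ becomes the $m$-th power of the absolute Frobenius, which acts on cohomology by $\varphi^m$. Frobenius is bijective on the rational log crystalline cohomology of a semistable log scheme, proper or not \cite[Proposition 2.24]{HK94}. Hence $a$ is a quasi-isomorphism.
\end{proof}

\begin{cor}\label{compp}
Let $E\subset C^\flat$ be a finite extension of $\Ft$ with residue field $\kappa$. Let $\mcZ$ be a proper strictly semistable scheme over $\mcO_E$, with log special fiber $S$. Then
\[
H^*(\mcZ_{C^\flat})\cong H^*_\crys(S/W(\kappa)^0)\otimes_{W(\kappa)}\Q_p^\unr,
\]
compatibly with products, $\varphi$, $N$ and the first Chern classes of line bundles on $\mcZ$.
\end{cor}
\begin{proof}
Let $\mathfrak Z$ be the formal completion of $\mcZ_{\mcO_{C^\flat}}$, and let $\nu$ be the projection from the \'etale site of its generic fiber $\mcZ_{C^\flat}$ to its Zariski site. Let $\mathcal B$ be the Zariski sheafification of $\mathfrak U\mapsto\Omega(\Lambda(\mathfrak U_\eta))$. Small opens form a basis of $\mathfrak Z$. So the hypercohomology of $\mathcal B$ is the right-hand side by Lemma \ref{chart}, and $\mathcal B\to R\nu_*\mcA$ is a quasi-isomorphism by Proposition \ref{localp}. This map respects products, $\varphi$, \eqref{ses} and \eqref{dlog}, so the compatibilities follow from Remark \ref{classical}.
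\end{proof}

\section{Weight-monodromy for complete intersections}\label{sec:proof}
Before proving the main theorem, we recall what is known in equal characteristic and what we need about toric varieties.

\begin{thm}\label{eqchar}
In the setting of Corollary \ref{compp}, assume that $S$ is geometrically connected of dimension $d$.
\begin{enumerate}
\item The $(\varphi,N)$-module $H^i_\crys(S/W(\kappa)^0)_\Q$ is quasi-pure of weight $i$.
\item The space $H^{2d}_\crys(S/W(\kappa)^0)_\Q$ is a line. It is spanned by $c_1(L)^d$ for any globally generated line bundle $L$ on $S$ of positive degree.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is \cite[Theorems 5.33 and 5.46]{LP16}; another proof is given in \cite[Theorem 5.5.2]{Nak19}. For (2), Poincar\'e duality \cite{Hyo91,Tsu99} provides a trace isomorphism from this space to $W(\kappa)[1/p]$, which sends the class of a rational point of the smooth locus to $1$. After enlarging $\kappa$, the common zeros of $d$ general sections of $L$ are finitely many rational points of the smooth locus. The class $c_1(L)^d$ is the class of this zero-cycle, so its trace is the degree of $L$.
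\end{proof}

Let $X_\Sigma$ be a projective smooth toric variety over $C$, and $X_\Sigma^\flat$ the toric variety over $C^\flat$ with the same fan. By \cite[Theorem 8.5]{Sch12}, the limits of $X_\Sigma$ and $X^\flat_\Sigma$ along the toric $p$-th power maps are perfectoid spaces, the second is the tilt of the first, and $\sharp$ sends each monomial to the same monomial. The transition maps are finite, and over $C^\flat$ they are also radicial and surjective. This defines the continuous map $\pi\colon|X_\Sigma^\flat|\to|X_\Sigma|$. A torus-invariant divisor $D$ gives a line bundle $\mcO(D)$ on both varieties and on their integral models.

\begin{cons}\label{pistar}
Let $T\subset X_\Sigma$ be a quasi-compact open, and $T_\infty$ its preimage in the perfectoid toric variety. Then $T_\infty^\flat$ is the preimage of $\pi^{-1}(T)$. Propositions \ref{tilt} and \ref{limits}(2) give a homomorphism of algebras
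\[
\pi^*\colon H^*(T)\to H^*(T_\infty)\cong H^*(T_\infty^\flat)\cong H^*(\pi^{-1}(T))
\]
which commutes with $\varphi$ and $N$. It sends $c_1(\mcO(D))$ to $c_1(\mcO(D))$, because the transition functions of $\mcO(D)$ are monomials.
\end{cons}

Let $\bar E$ be the algebraic closure of $\Ft$ in $C^\flat$; it is dense. The integral models give norms on the bundles $\mcO(D)$. Their global sections are spanned by monomials, which have norm at most $1$ everywhere. Scholze's approximation lemma \cite[Lemma 6.5 and proof of Proposition 8.7]{Sch12} says the following. Given $f\in H^0(X_\Sigma,\mcO(D))$ and $\e\in|C^\times|$, for every large power $q$ of $p$ there is a section $g\in H^0(X^\flat_\Sigma,\mcO(qD))$, defined over $\bar E$, such that
\begin{equation}\label{approx}
\pi^{-1}\{|f|\le\delta\}=\{|g|\le\delta^q\}\qquad\text{for all $\delta\in|C^\times|$ with $\delta\geq\e$.}
\end{equation}
For a connected intersection, the next lemma is \cite[Corollary 8.8]{Sch12}. We give a proof because, when the hypersurfaces are not ample, the intersection may be disconnected.

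\begin{lemma}\label{findZ}
Let $Y$ be a connected component of an intersection of $c$ hypersurfaces in $X_\Sigma$, and suppose that $d=\dim X_\Sigma-c\geq0$. For every open neighborhood $T$ of $Y$, there is an irreducible closed subvariety of $X^\flat_\Sigma$ of dimension $d$, defined over $\bar E$ and contained in $\pi^{-1}(T)$.
\end{lemma}
\begin{proof}
Let $f_i\in H^0(X_\Sigma,\mcO(D_i))$ be equations of the hypersurfaces, with $D_i$ torus-invariant. A closed subvariety is the intersection of its quasi-compact open neighborhoods. So, by compactness of the constructible topology, for small $\e$ the set $\{|f_i|\le\e\text{ for all }i\}$ is a disjoint union of opens $T_1\sqcup T_2$ with $Y\subset T_1\subset T$.

Choose $y\in X_\Sigma^\flat(C^\flat)$ with $\pi(y)\in Y$. Then choose a power $q_0$ of $p$ and $\eta\le1$ in $|C^\times|$ such that, for each $i$, one of the following holds:
\begin{enumerate}
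\item[(a)] some monomial section $h_i$ of $\mcO(q_0D_i)$ satisfies $|h_i(y)|\geq\eta^{q_0}$;
\item[(b)] for every power $q$ of $p$, all monomial sections of $\mcO(qD_i)$ vanish at $y$, and hence on its torus orbit.
\end{enumerate}
Take sections $g_i$ as in \eqref{approx}, with $\e\eta$ in place of $\e$ and a common $q\geq q_0$. Then $|g_i(y)|\le(\e\eta)^q$. Let $z$ be an $\bar E$-point of the orbit of $y$, so close to $y$ that it lies in $\pi^{-1}(T_1)$ and satisfies the same inequalities.

In case (b) we have $g_i(z)=0$. In case (a) we arrange $g_i(z)=0$ by subtracting $\lambda_ih_i^{q/q_0}$ from $g_i$, where $\lambda_i\in\bar E$ and $|\lambda_i|\le\e^q$. This does not change the set $\{|g_i|\le\e^q\}$. So $V(g_1,\dots,g_c)$ contains $z$ and lies in $\pi^{-1}(T_1)\sqcup\pi^{-1}(T_2)$. An irreducible component through $z$ has dimension at least $d$, and it lies in $\pi^{-1}(T_1)$ because it is connected. Any irreducible closed $\bar E$-subvariety of it of dimension $d$ will do.
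\end{proof}

\begin{thm}\label{thm:main}
Let $Y\subset X_\Sigma$ be a smooth closed subvariety of pure codimension $c$ whose underlying set is an intersection of $c$ hypersurfaces. Then $H^i_\HK(Y)$ is quasi-pure of weight $i$ for every $i$.
\end{thm}
\begin{proof}
We replace $Y$ by one of its connected components and put $d=\dim Y$. By Corollary \ref{comp0}, $H^*_\HK(Y)=H^*(Y)$. Fix a very ample torus-invariant divisor $D$, and write $h$ for $c_1(\mcO(D))$ and for all its pullbacks.

\emph{Step 1: from $Y$ to a neighborhood.} We have $Y\sim\varprojlim T$, where $T$ runs over the quasi-compact open neighborhoods of $Y$ in $X_\Sigma$. Indeed, their intersection is $Y$, and functions on $Y$ extend locally. Proposition \ref{limits}(1) gives $H^*(Y)=\varinjlim H^*(T)$.

Choose a finite homogeneous basis $(b_j)$ of $H^*(Y)$ and lift it to some $H^*(T)$. Finitely many identities express $1$, $h$, $b_jb_l$, $\varphi(b_j)$ and $N(b_j)$ in this basis. After shrinking $T$, the lifts satisfy them too. We get a homomorphism of graded algebras $s\colon H^*(Y)\to H^*(T)$ which commutes with $\varphi$ and $N$ and sends $h$ to $h$.

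\emph{Step 2: from the neighborhood to characteristic $p$.} Apply Lemma \ref{findZ} to $T$. The resulting subvariety is defined over a finite extension of $\Ft$, and we apply \cite[Theorem 6.5]{dJ96} to its closure in the integral toric variety. This gives a finite extension $E\subset C^\flat$ and a projective strictly semistable $\mcO_E$-scheme $\mcZ$ mapping to the integral toric variety. The variety $Z=\mcZ_{C^\flat}$ is irreducible of dimension $d$, and the map $Z\to X^\flat_\Sigma$ is generically finite onto its image, which lies in $\pi^{-1}(T)$. The composite
\[
\beta\colon H^*(Y)\xrightarrow{\ s\ }H^*(T)\xrightarrow{\ \pi^*\ }H^*(\pi^{-1}(T))\longrightarrow H^*(Z)
\]
is a homomorphism of graded algebras which commutes with $\varphi$ and $N$ and sends $h$ to $h$.

The pullback of $\mcO(D)$ to $\mcZ$ is globally generated. Its degree is positive on the generic fiber, hence also on the special fiber, which is geometrically connected. By Corollary \ref{compp} and Theorem \ref{eqchar}, $H^i(Z)$ is quasi-pure of weight $i$, and $H^{2d}(Z)$ is a line spanned by $h^d$. So $\beta$ is an isomorphism of lines in degree $2d$.

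\emph{Step 3: splitting.} By Poincar\'e duality for $Y$ (Theorem \ref{CN}(3)), $\beta$ is injective and
\[
H^i(Z)=\beta(H^i(Y))\oplus W,\qquad W=\{w\in H^i(Z): w\cdot\beta(v)=0\text{ for all }v\in H^{2d-i}(Y)\}.
\]
For $w\in W$ and $v\in H^{2d-i}(Y)$ we have
\[
N(w)\cdot\beta(v)=N(w\cdot\beta(v))-w\cdot\beta(Nv)=0,\qquad\varphi(w)\cdot\beta(\varphi v)=\varphi(w\cdot\beta(v))=0.
\]
Since $\varphi$ is bijective on $H^{2d-i}(Y)$, the subspace $W$ is stable under $N$ and $\varphi$. Thus $H^i(Y)$ is a direct summand of the $(\varphi,N)$-module $H^i(Z)$. The monodromy filtration of a direct sum is the sum of the monodromy filtrations, so $H^i(Y)$ is quasi-pure of weight $i$.
\end{proof}

\begin{thebibliography}{ABLRS}

\bibitem[AGN25]{AGN25} P.~Achinger, S.~Gilles and W.~Nizio\l, \emph{Compactly supported $p$-adic pro-\'etale cohomology of analytic varieties}, arXiv:2501.13651.

\bibitem[ABLRS]{ABLRS} J.~Ansch\"utz, G.~Bosco, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.

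\bibitem[AGV22]{AGV22} J.~Ayoub, M.~Gallauer and A.~Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma \textbf{10} (2022).

\bibitem[Bei13]{Bei13} A.~Beilinson, \emph{On the crystalline period map}, Camb. J. Math. \textbf{1} (2013).

\bibitem[Bes00]{Bes00} A.~Besser, \emph{Syntomic regulators and $p$-adic integration I: rigid syntomic regulators}, Israel J. Math. \textbf{120} (2000).

\bibitem[BMS18]{BMS18} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BGV]{BGV} F.~Binda, M.~Gallauer and A.~Vezzani, \emph{Motivic monodromy and $p$-adic cohomology theories}, arXiv:2306.05099.

\bibitem[BKV]{BKV} F.~Binda, H.~Kato and A.~Vezzani, \emph{On the $p$-adic weight-monodromy conjecture for complete intersections in toric varieties}, arXiv:2207.00369.

\bibitem[BV25]{BV25} F.~Binda and A.~Vezzani, \emph{A motivic approach to rational $p$-adic cohomologies}, arXiv:2508.16196.

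\bibitem[CN20]{CN20} P.~Colmez and W.~Nizio\l, \emph{On $p$-adic comparison theorems for rigid analytic varieties, I}, M\"unster J. Math. \textbf{13} (2020); arXiv:1905.04721.

\bibitem[CN25]{CN25} P.~Colmez and W.~Nizio\l, \emph{On the cohomology of $p$-adic analytic spaces, I: the basic comparison theorem}, J. Algebraic Geom. \textbf{34} (2025); arXiv:2104.13448.

\bibitem[Cre98]{Cre98} R.~Crew, \emph{Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998).

\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[Del74]{Del74} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[dS05]{dS05} E.~de Shalit, \emph{The $p$-adic monodromy-weight conjecture for $p$-adically uniformized varieties}, Compos. Math. \textbf{141} (2005).

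\bibitem[Hub96]{Hub96} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[Hyo91]{Hyo91} O.~Hyodo, \emph{On the de Rham--Witt complex attached to a semi-stable family}, Compositio Math. \textbf{78} (1991).

\bibitem[HK94]{HK94} O.~Hyodo and K.~Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque \textbf{223} (1994).

\bibitem[Ito05]{Ito05} T.~Ito, \emph{Weight-monodromy conjecture for $p$-adically uniformized varieties}, Invent. Math. \textbf{159} (2005).

\bibitem[Jan89]{Jan89} U.~Jannsen, \emph{On the $\ell$-adic cohomology of varieties over number fields and its Galois cohomology}, in: Galois groups over $\Q$, Springer, 1989.

\bibitem[Kat89]{Kat89} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

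\bibitem[Kat94]{Kat94} K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994).

\bibitem[LP16]{LP16} C.~Lazda and A.~P\'al, \emph{Rigid cohomology over Laurent series fields}, Algebra and Applications 21, Springer, 2016.

\bibitem[Mok93]{Mok93} A.~Mokrane, \emph{La suite spectrale des poids en cohomologie de Hyodo--Kato}, Duke Math. J. \textbf{72} (1993).

\bibitem[Nak19]{Nak19} Y.~Nakkajima, \emph{Limits of weight filtrations and limits of slope filtrations on infinitesimal cohomologies in mixed characteristics I}, arXiv:1902.00182.

\bibitem[Sch12]{Sch12} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012).

\bibitem[Tsu99]{Tsu99} T.~Tsuji, \emph{Poincar\'e duality for logarithmic crystalline cohomology}, Compositio Math. \textbf{118} (1999).

\bibitem[Vez19a]{Vez19a} A.~Vezzani, \emph{A motivic version of the theorem of Fontaine and Wintenberger}, Compos. Math. \textbf{155} (2019).

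\bibitem[Vez19b]{Vez19b} A.~Vezzani, \emph{Rigid cohomology via the tilting equivalence}, J. Pure Appl. Algebra \textbf{223} (2019).

\end{thebibliography}
\end{document}
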